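\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sbs}{\mathbf{B}}
\newcommand{\dbs}{\mathbf{B}_{-}}
\newcommand{\abs}{\mathbf{B}_{+}}
\DeclareMathOperator{\nnef}{NNef}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Uniruledness of Asymptotic Base Loci via the Normalized Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tsakanikas and Xie on the comparison and the uniruledness of the asymptotic base loci of a klt generalized pair. Each component of these loci is the image of an exceptional divisor on the normalized graph of a map to a minimal model, and bend-and-break on this divisor provides the rational curves. The NQC condition is not needed.
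\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

The ground field is algebraically closed of characteristic $0$. All varieties are projective, and ambient varieties are normal.

\medskip

Let $D$ be an $\R$-Cartier $\R$-divisor on a variety $X$. Its \emph{stable base locus} $\sbs(D)$ is the intersection of the supports of all effective $\R$-divisors $D'\sim_\R D$. Letting $A$ range over the ample $\R$-divisors, one obtains the \emph{augmented} and the \emph{diminished base locus}
\[ \abs(D)\coloneqq\bigcap_A\sbs(D-A),\qquad \dbs(D)\coloneqq\bigcup_A\sbs(D+A). \]
The \emph{non-nef locus} $\nnef(D)$, recalled in Subsection \ref{sub:loci}, is a valuative counterpart of $\dbs(D)$.

For adjoint divisors these loci are closely tied to rational curves. Takayama \cite{Tak08} proved the first general uniruledness results for them, on smooth varieties, by extending pluricanonical forms. Boucksom, Broustet and Pacienza \cite{BBP13} treated klt pairs with the Minimal Model Program (MMP), and Tsakanikas and Z.~Xie \cite[Theorem A]{TX} treated NQC klt generalized pairs (g-pairs). The purpose of this paper is to give a simpler proof of the last result, in the following form.

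\begin{thmA}\label{thm:main}
Let $(X,B+M)$ be a klt g-pair whose adjoint divisor $D\coloneqq K_X+B+M$ is pseudo-effective.
\begin{enumerate}[\normalfont (i)]
\item We have $\nnef(D)=\dbs(D)$, and each irreducible component of this set is uniruled.
\item If $D$ is big, then $\nnef(D)=\dbs(D)=\sbs(D)$, and each irreducible component of this set or of $\abs(D)$ is uniruled.
\item If $B$ or $M$ is big, then $\nnef(D)=\dbs(D)=\sbs(D)$, and each irreducible component of this set is uniruled.
\end{enumerate}
\end{thmA}

As in \cite{TX}, the coefficients are real and $X$ need not be $\Q$-factorial. Two hypotheses made there are dropped: the NQC condition and, in (iii), the existence of an effective divisor $\R$-linearly equivalent to $D$.

The proofs in \cite{BBP13} and \cite{TX} share one plan. They reduce to a component of $\abs$, and they follow it through the steps of an MMP on $X$ with a formula for the behavior of $\abs$ under birational morphisms. The component either falls into the exceptional locus of a step, which may be a flipping contraction, or survives until the morphism to the ample model. The first case is settled by Kawamata's theorem \cite{Kaw91} on exceptional loci of arbitrary codimension. The second is settled in \cite{BBP13} by \cite{Kaw91} again, and in \cite{TX} by the canonical bundle formula and the rational chain connectedness theorem of Hacon and McKernan \cite{HM07}.

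We follow no base locus through an MMP, and we construct rational curves only on \emph{divisors}. This is made possible by the next statement.

\begin{thmA}\label{thm:graph}
Let $X\dashrightarrow Y$ be a birational map, where $(Y,\Delta_Y)$ is a klt pair. Let $G$ be the normalization of its graph, with projections $p\colon G\to X$ and $q\colon G\to Y$. Then $p(S)$ is uniruled for every $q$-exceptional prime divisor $S$ on $G$.
\end{thmA}

If $Y$ is a good minimal model of a klt pair $(X,\Delta)$ with big boundary, then $\sbs(K_X+\Delta)$ is a union of such images $p(S)$. Every locus in Theorem \ref{thm:main}, including $\abs(D)$, is a stable base locus of this kind or an increasing union of them, and the theorem follows. Like the two earlier proofs, ours takes \cite{BCHM10} as given. Its other inputs are the negativity lemma, adjunction to a divisor and bend-and-break. It does not invoke the results listed in the previous paragraph, the Nakayama--Zariski decomposition, or an MMP for g-pairs or for non-$\Q$-factorial varieties.

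Several of the ingredients have earlier sources. Shokurov \cite{Sho00} used the MMP to find rational curves in fibers over log terminal singularities, and he observed that the graph carries them to the indeterminacy loci of rational maps. His statements were proved unconditionally in \cite[Corollaries 1.6 and 1.7]{HM07}, from which Theorem \ref{thm:graph} could also be deduced. For divisors there is a short direct argument, which we give in full; its second step is the easy, divisorial case of Kawamata's theorem. Lemma \ref{lem:perturb} is a standard perturbation, cf.\ \cite[Lemma 4.4]{BZ16} and \cite[Theorem 2.12]{TX23}, and Lemma \ref{lem:compare} is the computation in the proof of \cite[Proposition 2.8]{BBP13}. What we add is that this computation, when made on the normalized graph rather than on a resolution, also yields uniruledness.

\section{Preliminaries}

Our terminology for pairs and for the MMP is that of \cite{KM98}.

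\subsection{Divisors and maps}

Divisors have real coefficients. A divisor, $\R$-Cartier or not, is \emph{big} if it is $\R$-linearly equivalent to the sum of an ample and an effective divisor. We use two standard facts.

\begin{itemize}
\item \emph{Negativity lemma} \cite[Lemma 2.3.26]{Fuj17}. Let $f$ be a birational morphism and let $N$ be an $\R$-Cartier divisor on its source. If $-N$ is $f$-nef and $f_*N\geq0$, then $N\geq0$.
\item \emph{Adjunction} \cite[Definition 4.2 and Proposition 4.5]{Kol13}. Let $S$ be a prime divisor on a $\Q$-factorial variety $W$, with normalization $T$. Then $(K_W+S)|_T\sim_\Q K_T+\operatorname{Diff}$ for an effective divisor $\operatorname{Diff}$ on $T$.
\end{itemize}

\subsection{Asymptotic base loci}\label{sub:loci}

Let $D$ be a pseudo-effective $\R$-Cartier divisor and let $A$ be an ample divisor on $X$. For a divisorial valuation $v$ over $X$, put
\[ v(\|D\|)\coloneqq\lim_{t\to0^+}\ \inf\{v(D')\mid 0\leq D'\equiv D+tA\}. \]
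This number does not depend on $A$. The locus $\nnef(D)$ is the union of the centers on $X$ of all $v$ with $v(\|D\|)>0$.

We regard the four loci as subsets of the scheme $X$. An \emph{irreducible component} of one of them is a maximal closed subvariety contained in it. The loci do not change if $D$ is multiplied by a positive number or replaced by an $\R$-linearly equivalent divisor.

An ample divisor has effective representatives that avoid any given point. Hence $\sbs(D+tA)$ shrinks as $t\in\R$ grows. As $X$ is Noetherian, it follows that
\begin{equation}\label{eq:loci}
\dbs(D)=\bigcup_{0<t\ll1}\sbs(D+tA),\qquad \abs(D)=\sbs(D-sA)\ \text{ for }0<s\ll1.
\end{equation}
For the same reason the infimum above is non-increasing in $t$. It vanishes unless the center of $v$ lies in $\sbs(D+tA)$. Therefore, for $t>0$,
\begin{equation}\label{eq:incl}
\nnef(D+tA)\subseteq\nnef(D)\subseteq\dbs(D)\subseteq\sbs(D).
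\end{equation}

\subsection{Generalized pairs and minimal models}

A \emph{g-pair} $(X,B+M)$ is given by a divisor $B\geq0$ on $X$, a resolution $f\colon W\to X$ and a nef divisor $M_W$ on $W$ with $f_*M_W=M$, such that $K_X+B+M$ is $\R$-Cartier. Define $B_W$ by
\[ K_W+B_W+M_W=f^*(K_X+B+M), \]
so that $f_*B_W=B$. The g-pair is \emph{klt} if $(W,B_W)$ is \emph{sub-klt}, that is, if all its discrepancies are greater than $-1$.

The next lemma is all that we need to know about g-pairs.

\begin{lem}\label{lem:perturb}
Let $(X,B+M)$ be a klt g-pair, put $D\coloneqq K_X+B+M$, and let $L$ be an $\R$-Cartier divisor on $X$. Suppose either that $L$ is big, or that $L=0$ and one of $B$, $M$ is big. Then for each $0<t\ll1$ there is a klt pair $(X,\Delta)$ with $\Delta$ big and $K_X+\Delta\sim_\R D+tL$.
\end{lem}

\begin{proof}
Let $N$ be $f^*L$, $B_W$ or $M_W$, according to which of $L$, $B$, $M$ is assumed big. Since $f_*N$ is big, we have $N\sim_\R f^*A+F'$ with $A$ ample and $f_*F'\geq0$. Since $f^*A$ is big, this gives $N\sim_\R H_0+F$ with $H_0$ ample and $f_*F\geq0$. Define $\Theta$ and $H$ as follows:
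\[
\begin{array}{c|c|c}
N&\Theta&H\\ \hline
f^*L&B_W+tF&M_W+tH_0\\
B_W&(1-t)B_W+tF&M_W+tH_0\\
M_W&B_W+tF&(1-t)M_W+tH_0
\end{array}
\]
In each case, for $0<t\ll1$, the divisor $H$ is ample, $(W,\Theta)$ is sub-klt, $f_*\Theta\geq0$, and
\[ K_W+\Theta+H\sim_\R f^*(D+tL). \]
By Bertini's theorem we may replace $H$ by an $\R$-linearly equivalent effective divisor such that $(W,\Theta+H)$ is sub-klt. Put $\Delta\coloneqq f_*(\Theta+H)\geq0$. Then $K_X+\Delta\sim_\R D+tL$ and $f^*(K_X+\Delta)=K_W+\Theta+H$, so $(X,\Delta)$ is klt. Finally, $f_*H$ is big because $H-\varepsilon f^*A$ is ample for $0<\varepsilon\ll1$, and thus $\Delta$ is big.
\end{proof}

We quote two results of Birkar, Cascini, Hacon and McKernan.

\begin{thm}[\cite{BCHM10}]\label{thm:BCHM}
Let $(X,\Delta)$ be a klt pair.
\begin{enumerate}[\normalfont (i)]
\item If $\Delta$ is big and $K_X+\Delta$ is pseudo-effective, then $(X,\Delta)$ has a good minimal model. In particular, there are a klt pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y$ semi-ample and a birational map $X\dashrightarrow Y$ such that, on a common resolution, the pullback of $K_X+\Delta$ minus the pullback of $K_Y+\Delta_Y$ is effective and exceptional over $Y$.
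\item If $X$ is $\Q$-factorial and $X\to Y$ is a birational morphism, then some finite sequence of $(K_X+\Delta)$-flips and divisorial contractions over $Y$ makes the transform of $K_X+\Delta$ nef over $Y$. All varieties in this sequence are $\Q$-factorial.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 1.1 and Corollary 3.9.2]{BCHM10}. Part (ii) is \cite[Corollary 1.4.2]{BCHM10}, whose relative bigness hypothesis is automatic for a birational morphism.

\subsection{Uniruled varieties}

Uniruledness is unaffected by an extension of the algebraically closed ground field. Over an uncountable field, a variety is uniruled if a rational curve passes through its general point; see \cite[Proposition IV.1.3]{Kol96} for both facts. Our only source of rational curves is bend-and-break.

\begin{thm}[{\cite[Theorem 5]{MM86}, \cite[Theorem II.5.8]{Kol96}}]\label{thm:MM}
Let $Z$ be a projective variety and let $C\subseteq Z$ be an irreducible projective curve contained in the smooth locus of $Z$. If $K_Z\cdot C<0$, then every point of $C$ lies on a rational curve in $Z$.
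\end{thm}

\section{Comparison of the base loci on the graph}

\begin{lem}\label{lem:compare}
Let $(X,\Delta)$ be a klt pair with $\Delta$ big and $D\coloneqq K_X+\Delta$ pseudo-effective. Let $X\dashrightarrow Y$ be as in Theorem \ref{thm:BCHM}(i), and let $G$ be the normalization of its graph, with projections $p$ and $q$. Put $D_Y\coloneqq K_Y+\Delta_Y$. Then $E\coloneqq p^*D-q^*D_Y$ is effective and $q$-exceptional, and
\[ \nnef(D)=\dbs(D)=\sbs(D)=p(\Supp E). \]
\end{lem}

\begin{proof}
A common resolution factors through $G$, so the first assertion follows from Theorem \ref{thm:BCHM}(i) by pushing forward. By \eqref{eq:incl} it remains to prove that
\[ \sbs(D)\subseteq p(\Supp E)\subseteq\nnef(D). \]

Let $x\in X\setminus p(\Supp E)$ and pick $z\in p^{-1}(x)$. As $D_Y$ is semi-ample, some effective $D_Y'\sim_\R D_Y$ avoids $q(z)$. The effective divisor $q^*D_Y'+E\sim_\R p^*D$ avoids $z$, and it is the pullback of its pushforward $D'\sim_\R D$. Hence $D'$ avoids $x$, and $x\notin\sbs(D)$.

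For the second inclusion, fix an ample divisor $A$ on $X$. Since $q$ is birational, there are an ample divisor $H$ on $Y$ and a divisor $F\geq0$ on $G$ with $q^*H\sim_\R p^*A+F$. If $t>0$ and $0\leq D'\equiv D+tA$, then
\[ p^*D'+tF-E\equiv q^*(D_Y+tH). \]
The left-hand side has effective pushforward to $Y$, so it is effective by the negativity lemma. Let $S$ be a component of $E$ and let $v$ be its valuation. We obtain $v(D')\geq\mult_SE-t\mult_SF$, and therefore $v(\|D\|)\geq\mult_SE>0$. Thus $p(S)\subseteq\nnef(D)$.
\end{proof}

\section{On the uniruledness of the base loci}

We first establish Theorem \ref{thm:graph} and then deduce Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
We may assume that the ground field is uncountable. The morphism $(p,q)\colon G\to X\times Y$ is finite, so no curve is contracted by both $p$ and $q$. It therefore suffices to show that
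\begin{equation}\label{eq:claim}
\text{a general point of $S$ lies on a rational curve in a fiber of $S\to Y$.}
\end{equation}
This property depends only on the birational class of $S$ over $Y$.

\medskip

\noindent\emph{Step 1: we make $S$ the exceptional divisor of a divisorial contraction.}
Let $r\colon W\to Y$ be a log resolution of $(Y,\Delta_Y)$ that factors through $G$, and let $R$ be the sum of the $r$-exceptional prime divisors. The strict transform of $S$ is one of them. Put $\Gamma\coloneqq r_*^{-1}\Delta_Y+(1-\delta)R$ with $0<\delta\ll1$. Since $(Y,\Delta_Y)$ is klt, so is $(W,\Gamma)$, and
\[ K_W+\Gamma=r^*(K_Y+\Delta_Y)+F,\qquad F\geq0,\quad\Supp F=R. \]
Apply Theorem \ref{thm:BCHM}(ii) to $(W,\Gamma)$ over $Y$. The final transform of $F$ is effective, exceptional and nef over $Y$, so it is zero by the negativity lemma. Hence some step is a divisorial contraction $g\colon W'\to W''$ over $Y$ whose exceptional divisor is the transform $S'$ of $S$.

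\medskip

\noindent\emph{Step 2: we apply adjunction and bend-and-break.}
Let $\Gamma'$ be the transform of $\Gamma$ on $W'$. Then $-(K_{W'}+\Gamma')$ is $g$-ample. So is $-S'$, because $\rho(W'/W'')=1$ and $S'$ is not $g$-nef by the negativity lemma. The effective divisor $\Gamma'+\delta S'$ contains $S'$ with coefficient $1$. Thus, on the normalization $T$ of $S'$, adjunction gives
\[ (K_{W'}+\Gamma'+\delta S')|_T\sim_\R K_T+\Theta,\qquad\Theta\geq0, \]
and $-(K_T+\Theta)$ is ample over $g(S')$.

Let $z\in T$ be a general point, and let $Z$ be the fiber through $z$ of the Stein factorization of $T\to g(S')$. Then $Z$ is a normal variety of positive dimension, it meets $\operatorname{Sing}T$ in codimension at least $2$, and it is smooth elsewhere. A general complete intersection curve $C\subseteq Z$ through $z$ (with $C=Z$ if $\dim Z=1$) therefore lies in the smooth loci of $Z$ and $T$. It is not contained in $\Supp\Theta$, since $z$ is general. Consequently,
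\[ K_Z\cdot C=K_T\cdot C\leq(K_T+\Theta)\cdot C<0. \]
By Theorem \ref{thm:MM} there is a rational curve in $Z$ through $z$. As $Z$ maps to a point of $Y$, and $T$ is birational to $S$ over $Y$, this proves \eqref{eq:claim}.
\end{proof}

\begin{cor}\label{cor:pairs}
Let $(X,\Delta)$ be a klt pair with $\Delta$ big and $K_X+\Delta$ pseudo-effective. Then
\[ \nnef(K_X+\Delta)=\dbs(K_X+\Delta)=\sbs(K_X+\Delta), \]
and each irreducible component of this set is uniruled.
\end{cor}

\begin{proof}
Lemma \ref{lem:compare} gives the equalities and shows that each component is $p(S)$ for a $q$-exceptional prime divisor $S$. Now apply Theorem \ref{thm:graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an ample divisor $A$ on $X$. Whenever $L$ is as in Lemma \ref{lem:perturb} and $0<t\ll1$, the divisor $D+tL$ is pseudo-effective, so Corollary \ref{cor:pairs} applies to it and to its positive multiples. We only have to choose $L$.

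\medskip

\noindent (i) Take $L=A$. By \eqref{eq:loci}, Corollary \ref{cor:pairs} and \eqref{eq:incl},
\[ \dbs(D)=\bigcup_{0<t\ll1}\sbs(D+tA)=\bigcup_{0<t\ll1}\nnef(D+tA)\subseteq\nnef(D)\subseteq\dbs(D). \]
Let $V$ be an irreducible component of $\dbs(D)$. Its generic point lies in one of the closed sets $\sbs(D+tA)$ in this union. By maximality $V$ is a component of that set, so it is uniruled.

\medskip

\noindent (ii) Take $L=D$. Since $D+tL=(1+t)D$, we obtain $\nnef(D)=\dbs(D)=\sbs(D)$ and the uniruledness of the components of this set. Next take $L=D-sA$, with $s>0$ so small that $L$ is big. For $0<t\ll1$, \eqref{eq:loci} gives
\[ \sbs(D+tL)=\sbs\Big(D-\frac{ts}{1+t}A\Big)=\abs(D), \]
so the components of $\abs(D)$ are uniruled too.

\medskip

\noindent (iii) Take $L=0$.
\end{proof}

We close by showing that Theorem \ref{thm:graph} needs both the graph and the klt hypothesis.

\begin{exa}~

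\medskip

\noindent (i) Let $X=Y$ be an abelian threefold and let $p=q$ be the blow-up of a smooth curve in it. This is a common resolution of the identity map, and the image in $X$ of its exceptional divisor is not uniruled. Property \eqref{eq:claim} holds, but $p$ contracts the rational curves that it provides.

\medskip

\noindent (ii) As in \cite[Example 6.4]{Tak08}, let $Y$ be the projective cone over a smooth plane cubic, which is log canonical, and let $X\to Y$ be the blow-up of the vertex. Then $G=X$, and the $q$-exceptional divisor is an elliptic curve.
\end{exa}

\end{document}
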